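\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\dr}{\mbox{$\overline{\it DR}$}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\MGUT}{M_{\rm GUT}}

\begin{document}
\begin{titlepage}
\noindent Claude. Autonomous unpublished manuscript
\vskip .7in
\begin{center}
{\large\bf Precision Unification in the Complete Missing-Doublet Model}
\end{center}
\vskip .5in
\begin{abstract}
We derive the one-loop unification-scale gauge and Yukawa threshold corrections of missing-doublet SU(5) for its general renormalizable superpotential. This contains a coupling $\overline{\bf 50}\cdot{\bf 75}\cdot{\bf 50}$ that the standard analyses omit. The coupling splits the $\bf 50$, and replaces the familiar $-4\%$ gauge threshold by a closed-form function of one renormalization group invariant. Without it, the gauge coupling diverges below the heaviest threshold for typical superpartner masses. With it, we find perturbative unification for a very wide range of superpartner masses, with no additional fields and no nonrenormalizable operators. For a TeV-scale spectrum the superheavy gauge bosons lie at $2\times10^{17}$ GeV, the effective color-triplet mass is $8\times10^{16}$ GeV, and the one-loop Landau pole is at $1.7\times10^{18}$ GeV. We also prove an upper bound on the position of the pole, which this solution reaches to within $4\%$.
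\end{abstract}
\end{titlepage}

\section{Introduction}

The gauge couplings of the minimal supersymmetric standard model (MSSM) meet closely enough that their small mismatch probes the superheavy spectrum. Bagger, Matchev and Pierce \cite{BMP} computed the complete one-loop weak-scale corrections and expressed the mismatch through a threshold $\epsilon_g$, defined by $\hat g_3=g_{\rm GUT}(1+\epsilon_g)$ at the scale $\MGUT$ where the \dr\ couplings $\hat g_1$ and $\hat g_2$ both equal $g_{\rm GUT}$. They concluded that the missing-doublet model \cite{MDM} fits the data much better than minimal SU(5). The reason is the result of Hagiwara and Yamada \cite{HY}: at a given effective color-triplet mass $\Meff$, the splittings in the $\bf 75$ lower $\epsilon_g$ by about $4\%$. Later analyses, including the one with three-loop running \cite{MMSS}, use the same constant.

With heavier superpartners this success has become a difficulty. The shift is now too large, and must be offset by $\Meff\gtrsim10^{19}$ GeV. That requires a light $\bf 50$, which drives the gauge coupling strong. Pokorski, Rolbiecki, Ross and Sakurai \cite{PRRS} concluded that the model cannot unify perturbatively unless the superpartner spectrum is extremely hierarchical. The known remedies enlarge the Higgs sector \cite{HMTY,AHS} or add a Planck-suppressed gauge kinetic operator \cite{EENO}. Even with light superpartners, the Landau pole was found near $10^{17}$ GeV \cite{AFM}.

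In this letter we show that the original model needs neither remedy. Our treatment differs from the earlier ones in two ways. First, we keep the coupling $h$ of the $\bf 75$ to $\overline{\bf 50}\cdot{\bf 50}$. It is absent from refs.~\cite{BMP,MMSS,PRRS,EENO,AFM}. The variants of refs.~\cite{PRRS,AFM} forbid it with a U(1) symmetry and an extra singlet, but in the original model no symmetry can. With $h$ included we find
\begin{equation}
\epsilon_g=\frac{3g_{\rm GUT}^2}{40\pi^2}\left\{\log\frac{\Meff}{\MGUT}-\frac{25}{2}\log5+15\log2+F(z)\right\},
\label{main}
\end{equation}
\begin{equation}
F(z)=\frac{25}{2}\log|1+z|+2\log|1+3z|-\frac{33}{2}\log|1-z|\ ,
\label{F}
\end{equation}
where $z\propto h$ measures the splitting of the $\bf 50$. The formula used in ref.~\cite{BMP} is the case $z=0$.

Second, we solve the matching conditions together with the running above the threshold. This gives explicit perturbative solutions, and a bound on the Landau pole over all values of the superpotential couplings.

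A small splitting is already important. Since $F(z)\simeq35\,{\rm Re}\,z$, the predicted strong coupling changes by
\begin{equation}
\delta\alpha_s(M_Z)\simeq\frac{3\alpha_s^2}{5\pi}\,F(z)\simeq0.09\ {\rm Re}\,z\ ,
\end{equation}
so a splitting of one percent is comparable to the experimental error. The general idea that split vector-like multiplets shift $\alpha_s$ and the unification scale is not new; see in particular Hempfling's survey \cite{Hempfling} and ref.~\cite{CFRZ}. Here the multiplet is one that the model already requires, and its splitting pattern is fixed.

We begin with the heavy spectrum and the gauge thresholds. We then turn to perturbativity, and finish with the bottom-tau threshold. We work at the order of ref.~\cite{BMP}, with two-loop MSSM running and one-loop matching. Above the threshold we use one-loop running.

\section{Gauge Coupling Unification}

The Higgs sector consists of $H({\bf 5})$, $\bar H(\overline{\bf 5})$, $\Theta({\bf 50})$, $\bar\Theta(\overline{\bf 50})$ and $\Sigma({\bf 75})$. We regard $\Sigma$ as a $10\times10$ matrix acting on the $\bf 10$, with kinetic term $\tr\Sigma^\dagger\Sigma$. Because ${\rm Sym}^2\,{\bf 10}=\overline{\bf 5}\oplus\overline{\bf 50}$, we can view $\bar H$ and $\bar\Theta$ as vectors in this space, and $H$ and $\Theta$ as vectors in its dual, all canonically normalized. The $\bf 75$ acts on the space through $D=\Sigma\otimes1+1\otimes\Sigma$. The superpotential is
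\begin{align}
W={}&\tfrac12\mu_\Sigma\tr\Sigma^2-\tfrac13f\tr\Sigma^3+M\langle\Theta,\bar\Theta\rangle
+\lambda\langle H,D\bar\Theta\rangle+\bar\lambda\langle\Theta,D\bar H\rangle\nonumber\\
&+h\langle\Theta,D\bar\Theta\rangle
+\tfrac12\langle\sqrt6\,\lambda_tH+y\,\Theta,\ \Psi\otimes\Psi\rangle+W_b\ .
\label{W}
\end{align}
Here $\Psi$ is the third-generation $\bf 10$, $W_b$ is the usual bottom-tau coupling $\lambda_b$, and we neglect the light generations. The coupling $y$ was considered in ref.~\cite{AFM} in connection with proton decay.

Each of these invariants is unique \cite{Slansky}. In particular ${\bf 50}\otimes\overline{\bf 50}={\bf 1}+{\bf 24}+{\bf 75}+{\bf 200}+{\bf 1024}+{\bf 1176}$. The only other renormalizable term allowed by SU(5) and matter parity is $\bar HH$, which we set to zero as always in this model. The term $\bar\Theta\Sigma\Theta$ has the same charge as $(\bar\Theta\Theta)\,\Sigma^3/\Sigma^2$, so every symmetry that allows the first three terms of eq.~(\ref{W}) also allows $h$.

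The $\bf 50$ contains no standard-model singlet and no $({\bf 1},{\bf 2})$. Hence $h$ changes neither the vacuum nor the masslessness of the Higgs doublets. On the components $(U,Q,E)$ of the $\bf 10$, of dimensions $(3,6,1)$, the singlet of the $\bf 75$ is the direction orthogonal to the identity and to hypercharge,
\begin{equation}
\langle\Sigma\rangle=v\,{\rm diag}(1,-1,3)\ ,\qquad v=\frac{3\mu_\Sigma}{4f}\ .
\end{equation}
The gauge bosons have mass $M_V=\sqrt{24}\,g|v|$, where $g$ is the SU(5) coupling. The masses in the $\bf 75$ are known multiples of $M_\Sigma=\frac{10}{3}|fv|$ \cite{HY,EENO}, and are listed in Table~1.

To find the masses in the $\bf 50$, note that $D/v$ is diagonal on pairs of components of the $\bf 10$:
\begin{equation}
EE:6\ ,\quad UE:4\ ,\quad UU:2\ ,\quad QE:2\ ,\quad QU:0\ ,\quad QQ:-2\ .
\end{equation}
Every multiplet of the $\bf 50$ except the color triplet occurs in only one of these pairs. The triplet occurs in both $QQ$ and $UE$. Let the triplet of the $\bf 5$ have $QQ$ probability $w$. Since ${\bf 5}\otimes\overline{\bf 5}$ contains no $\bf 75$, we must have $-2w+4(1-w)=0$, or $w=2/3$. The two triplets are therefore
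\begin{equation}
H_3=\sqrt{\tfrac23}\,|QQ\rangle+\sqrt{\tfrac13}\,|UE\rangle\ ,\qquad
\Theta_3=-\sqrt{\tfrac13}\,|QQ\rangle+\sqrt{\tfrac23}\,|UE\rangle\ .
\label{mix}
\end{equation}
In this basis $D/v$ has diagonal entries $0$ and $2$, and off-diagonal entries $\sqrt8$. We define
\begin{equation}
z=\frac{2hv}{M}=\frac{3h\mu_\Sigma}{2fM}\ .
\end{equation}
The masses in Table~1 follow, along with the triplet mass matrix
\begin{equation}
{\cal T}=\begin{pmatrix}0&\sqrt8\,\bar\lambda v\\ \sqrt8\,\lambda v&M(1+z)\end{pmatrix},\qquad
\Meff\equiv\frac{1}{|({\cal T}^{-1})_{11}|}=\frac{|\det{\cal T}|}{|M(1+z)|}\ .
\label{T}
\end{equation}
The rows of ${\cal T}$ refer to $(\bar H_3,\bar\Theta_3)$ and the columns to $(H_3,\Theta_3)$. For $y=0$, $\Meff$ is the mass that suppresses the dimension-five nucleon decay operators. All wave-function factors cancel in $z$, so $z$ is independent of the renormalization scale to all orders.

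\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llccrr}
\hline
origin&multiplet&mass&$(b_1^k,b_2^k,b_3^k)$&$n_k$&$r_k$\\ \hline
vector&$(3,2,-5/6)$&$M_V$&$(-10,-6,-4)$&$0$&$2$\\
$\bf 75$&$(8,3,0)$&$M_\Sigma$&$(0,16,9)$&$-25/2$&$11/2$\\
&$(3,1,5/3)$&$\frac45M_\Sigma$&$(10,0,1)$&$5$&$-4$\\
&$(6,2,5/6)$&$\frac25M_\Sigma$&$(10,6,10)$&$5$&$-1$\\
&$(8,1,0)$&$\frac15M_\Sigma$&$(0,0,3)$&$5/2$&$1/2$\\
${\bf 50}$, $EE$&$(1,1,-2)$&$M(1+3z)$&$(24/5,0,0)$&$2$&$-2$\\
\phantom{${\bf 50}$, }$UU$&$(6,1,4/3)$&$M(1+z)$&$(64/5,0,5)$&$19/2$&$-9/2$\\
\phantom{${\bf 50}$, }$QE$&$(\bar3,2,-7/6)$&$M(1+z)$&$(49/5,3,2)$&$2$&$-3$\\
\phantom{${\bf 50}$, }$QU$&$(8,2,1/2)$&$M$&$(24/5,8,12)$&$2$&$2$\\
\phantom{${\bf 50}$, }$QQ$&$(\bar6,3,-1/3)$&$M(1-z)$&$(12/5,24,15)$&$-33/2$&$15/2$\\
two triplets&$(3,1,-1/3)$&from ${\cal T}$&$(2/5,0,1)$ each&$1$&$0$\\ \hline
\end{tabular}
\caption{\small The charged superheavy multiplets. Conjugates are included in the $b_i^k$, and the vector multiplet includes the Goldstone fields. The weights are $n_k=\frac5{12}(b_1^k-3b_2^k+2b_3^k)$ and $r_k=-\frac1{12}(5b_1^k-3b_2^k-2b_3^k)$.}
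\end{table}

We now set up the matching. Let $x_i=8\pi^2/\hat g_i^2$ and $x_5=8\pi^2/g^2$. Near the unification scale, any three MSSM couplings can be written uniquely as
\begin{equation}
x_i(\mu)=x_G+b_i\log\frac{M_G}{\mu}+t_i\log\frac{M_G}{M_T}\ ,\qquad
b=(\tfrac{33}5,1,-3)\ ,\quad t=(\tfrac25,0,1)\ .
\label{data}
\end{equation}
Minimal SU(5) would require a triplet mass $M_T$ and $M_V^2M_\Sigma=M_G^3$ \cite{HMY}. The three numbers $x_G$, $M_G$ and $M_T$ contain all the weak-scale information, including the finite corrections of ref.~\cite{BMP}, so the formulae below hold for any superpartner spectrum.

For numerical values we use the two-loop result of ref.~\cite{PRRS}. For $\alpha_s(M_Z)=0.1183$ and degenerate superpartners at $M_S=2.13$ TeV, the couplings meet at $M_*=1.26\times10^{16}$ GeV with $\alpha^{-1}=25.5$. Moving a superpartner to mass $m$ adds $\log(m/M_S)$, times its beta-function coefficient, to each $x_i$. With gaugino masses $M_{2,3}$, Higgsino mass $m_{\tilde H}$, heavy Higgs mass $m_A$ and common sfermion mass $\tilde m$, this gives
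\begin{gather}
M_T=M_*\left(\frac{m_{\tilde H}^4m_A}{M_S^5}\right)^{1/6}\left(\frac{M_2}{M_3}\right)^{5/3},\qquad
M_G=M_*\left(\frac{M_S^2}{M_2M_3}\right)^{1/9},\nonumber\\
x_G=160.2+\log\frac{M_*}{M_G}+\frac43\log\frac{M_2}{M_S}+\frac23\log\frac{m_{\tilde H}}{M_S}+\frac16\log\frac{m_A}{M_S}+2\log\frac{\tilde m}{M_S}\ .
\end{gather}
Our example will be $(M_2,M_3,m_{\tilde H},m_A,\tilde m)=(1,3,2,2,10)$ TeV, for which
\begin{equation}
M_T=1.92\times10^{15}\ {\rm GeV}\ ,\qquad M_G=1.32\times10^{16}\ {\rm GeV}\ ,\qquad x_G=162.2\ .
\label{example}
\end{equation}

The one-loop \dr\ matching condition is
\begin{equation}
x_i(\mu)=x_5(\mu)+\sum_kb_i^k\log\frac{\mu}{|M_k|}\ .
\label{match}
\end{equation}
We insert eq.~(\ref{data}) and form the combinations $3x_2-2x_3-x_1$ and $5x_1-3x_2-2x_3$ \cite{HMY}. They give $\log M_T=\sum n_k\log|M_k|$ and $3\log M_G=\sum r_k\log|M_k|$. The product of the two triplet masses is $\Meff|M(1+z)|$, so Table~1 yields
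\begin{align}
\log M_T&=\log\Meff-c_1+F(z)\ ,&c_1&=\tfrac{25}2\log5-15\log2=9.721\ ,\label{one}\\
\log M_V^2M_\Sigma&=3\log M_G-c_2+G(z)\ ,&c_2&=\tfrac92\log5-9\log2=1.004\ ,\label{two}
\end{align}
where $F$ is given in eq.~(\ref{F}) and
\begin{equation}
G(z)=2\log|1+3z|+\frac{15}2\log\left|\frac{1+z}{1-z}\right|\ .
\end{equation}
At $\MGUT$ we have $4x_2\epsilon_g=3x_2-2x_3-x_1=\frac{12}5\log(M_T/\MGUT)$. Together with eq.~(\ref{one}), this proves eq.~(\ref{main}).

There are two simple checks. Adding the $b_i^k$ of all superheavy fields to the MSSM $b_i$ gives the SU(5) value $52$ for each $i$. Also, for small $z$ at fixed $\Meff$, the splitting shifts $(x_1,x_2,x_3)$ by $-7\,{\rm Re}\,z\,(5,-3,-1)$. This is the pattern of the dimension-five operator of ref.~\cite{EENO}, as it must be when a heavy $\bf 50$ is integrated out.

For positive $z$ both $F$ and $G$ can be large and positive. The same splitting that removes the need for an enormous $\Meff$ therefore also raises the unification scale.

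\section{Perturbative Unification}

The remaining matching condition fixes the SU(5) coupling. We evaluate all couplings at $\mu=M_V$ and define
\begin{equation}
a=\frac{M_\Sigma}{M_V}=\sqrt{\frac{25}{54}}\,\frac{|f|}{g}\ ,\qquad
\eta=\frac{2|hv|}{M_V}=\frac{|h|}{\sqrt6\,g}\ ,\qquad
\ell^2=\frac{|\det{\cal T}|}{M_V^2}=\frac{|\lambda\bar\lambda|}{3g^2}\ .
\end{equation}
Equation (\ref{two}) then reads $3\log(M_V/M_G)=G(z)-c_2-\log a$. The $i=2$ component of eq.~(\ref{match}) gives $x_V\equiv x_5(M_V)$,
\begin{equation}
x_V=x_G-\log\frac{M_V}{M_G}+22\log a+6\log\frac25+35\log\frac{|M|}{M_V}+24\log|1-z|+3\log|1+z|\ .
\label{xV}
\end{equation}
The one-loop Landau pole is at $\Lambda=M_V\exp(x_V/52)$.

We first record what happens for $h=0$. Then $|M|=\ell^2M_V^2e^{-c_1}/M_T$, and
\begin{equation}
x_V=x_G-357.1+\frac{32}3\log a+70\log\ell+35\log\frac{M_G}{M_T}\ .
\label{hzero}
\end{equation}
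The heavier triplet has mass at least $\ell M_V$, so we need $x_V>52\log\max(1,\ell)$. Even if we allow $a,\ell\le4$ and $x_G\le180$, this requires
\[
M_T<0.02\,M_G\qquad\qquad(h=0)\ .
\]
Typical spectra, including (\ref{example}), violate this bound. This is the obstruction found in ref.~\cite{PRRS}.\footnote{Equation (4.13) of the arXiv version of ref.~\cite{PRRS} has $5.5\times10^5$ in place of $e^{c_1}=1.67\times10^4$. The latter is the value implied by its eqs.~(4.9) and (4.10), and agrees with refs.~\cite{HY,EENO}.}

Now let $h\ne0$, so that $|M|=\eta M_V/|z|$ and $\Meff=(\ell^2/\eta)\,|z/(1+z)|\,M_V$. Eliminating $M_V$ between eqs.~(\ref{one}) and (\ref{two}) leaves a single equation,
\begin{equation}
N(z)=\log\frac{M_T}{M_G}+c_1+\frac{c_2+\log a}{3}-\log\frac{\ell^2}{\eta}\ ,
\label{N}
\end{equation}
where
\begin{equation}
N(z)=\tfrac83\log|1+3z|+14\log|1+z|-19\log|1-z|+\log|z|\ .
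\end{equation}
For real $z>1$ we have $N'(z)<(\frac83+14+1-19)/(z-1)<0$, and $N$ falls from $+\infty$ to $-\infty$. Thus for every superpartner spectrum and every choice of $a$, $\eta$ and $\ell$, there is exactly one solution with $z>1$. There is also exactly one with $0<z<1$, where $N$ increases from $-\infty$ to $+\infty$. We use the first.

We must make sure that no Yukawa coupling diverges before $g$ does. Each one obeys $16\pi^2\,dY/d\log\mu=Y\sum\gamma$, summed over its three fields, with $\gamma_i=\frac12\sum_{jk}|Y_{ijk}|^2-2g^2C_i$ \cite{MV}. We find
\begin{align}
\gamma_\Sigma&=\tfrac{56}9|f|^2+\tfrac{28}3|h|^2+\tfrac43(|\lambda|^2+|\bar\lambda|^2)-16g^2\ ,\nonumber\\
\gamma_\Theta&=14|h|^2+2|\bar\lambda|^2+\tfrac12|y|^2-\tfrac{84}5g^2\ ,&
\gamma_{\bar\Theta}&=14|h|^2+2|\lambda|^2-\tfrac{84}5g^2\ ,\nonumber\\
\gamma_H&=20|\lambda|^2+3|\lambda_t|^2-\tfrac{24}5g^2\ ,&
\gamma_{\bar H}&=20|\bar\lambda|^2+4|\lambda_b|^2-\tfrac{24}5g^2\ ,\nonumber\\
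\gamma_\Psi&=3|\lambda_t|^2+2|\lambda_b|^2+5|y|^2-\tfrac{36}5g^2\ ,&
\gamma_{\bar5}&=4|\lambda_b|^2-\tfrac{24}5g^2\ .
\label{gammas}
\end{align}
For $h=y=0$ these agree with ref.~\cite{EENO}, whose $\lambda_\Theta$ is $\sqrt2\,\bar\lambda$. To obtain the $h$ terms, note that the squares of the diagonal entries of $D/v$ on the $\bf 50$ sum to $168$, while $\tr\langle\Sigma\rangle^2=18v^2$. This gives $168/18=28/3$ for $\Sigma$, and $\frac{75}{50}\cdot\frac{28}3=14$ for $\Theta$ and $\bar\Theta$. The $y$ terms are $\frac12$ for $\Theta$ and $50/10=5$ for $\Psi$.

Following ref.~\cite{LR}, we use the ratios $R_Y=|Y|^2/g^2$. With $ds=g^2d\log\mu/8\pi^2$ they satisfy
\begin{equation}
\frac{d\log R_Y}{ds}=\frac{\sum\gamma}{g^2}-52\ ,\qquad x_5=x_V\,e^{-52s}\ ,
\label{flow}
\end{equation}
so the gauge pole is at $s=\infty$. At $\mu=M_V$ we choose
\begin{equation}
|f|=\tfrac65g\ ,\quad|h|=\tfrac32g\ ,\quad|\lambda|=|\bar\lambda|=g\ ;\qquad
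R_{\lambda_t}\le1\ ,\quad R_{\lambda_b}\le\tfrac25\ ,\quad R_y\le3\ .
\label{point}
\end{equation}
When the three inequalities are saturated, $\sum\gamma/g^2$ equals $49.9$, $51.5$, $51.5$, $51.6$, $41.4$, $25.2$ and $41.4$ for the seven couplings in the order listed. All are below $52$, and each increases with the ratios. Hence no ratio can grow at higher scales, and no Yukawa coupling diverges below $\Lambda$.

For these couplings $a^2=2/3$, $\eta^2=3/8$ and $\ell^2=1/3$. Equation (\ref{N}) becomes $N(z)=\log(M_T/M_G)+10.596$. With $u=1/z$, eq.~(\ref{xV}) becomes
\begin{equation}
x_V-x_G=-26.855+\tfrac{53}2\log(1-u)+\tfrac12\log(1+u)+\tfrac{26}3\log u-\tfrac23\log(3+u)\ .
\label{dx}
\end{equation}
Table~2 evaluates these expressions at several values of $z$.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\hline
$z$&$M_T/M_G$&$M_V/M_G$&$\Meff/M_G$&$x_G-x_V$&$\Lambda/M_G$\\ \hline
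2&$4.3\times10^4$&43.7&15.8&51.9&349\\
3&17.8&20.1&8.2&47.8&174\\
4&0.49&15.2&6.6&47.2&133\\
5&0.058&13.4&6.1&47.4&117\\
7&$4.8\times10^{-3}$&12.3&5.9&48.5&105\\
10&$6.7\times10^{-4}$&12.5&6.2&50.3&103\\ \hline
\end{tabular}
\caption{\small Solutions for the couplings (\ref{point}). The last column assumes $x_G=160$.}
\end{table}

The table can be turned into uniform bounds. Since $N$ is monotonic, every spectrum with $10^{-3}\le M_T/M_G\le10^4$ has $2<z<10$. The right side of eq.~(\ref{dx}) is concave in $u$, so it is smallest at an endpoint, and $x_V>x_G-52$. The minimum of $G$ on $z>1$ is $8.32$, at the root $z=7.94$ of $2z^2-15z-7$, so $M_V>12.2\,M_G$. We conclude that
\begin{equation}
\begin{gathered}
\alpha_5(M_V)<0.062\ ,\qquad\Meff>4.4\,M_G\ ,\qquad\Lambda>7M_V>85\,M_G\\
(\text{couplings (\ref{point})},\ \ 10^{-3}\le M_T/M_G\le10^4,\ \ x_G\ge155)\ .
\end{gathered}
\label{result}
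\end{equation}
The heaviest state is the $(1,1,-2)$, with mass $\eta(3+u)M_V<2.15\,M_V$. Even there $x_5>63$, so $\alpha_5<0.1$ at every threshold. No mass is tuned against another: all the charged superheavy states lie between $0.06\,M_V$ and $2.15\,M_V$.

For the example (\ref{example}) we find $z=4.52$, $\alpha_5(M_V)=0.055$, and
\begin{equation}
M_V=1.9\times10^{17}\ {\rm GeV}\ ,\qquad\Meff=8.3\times10^{16}\ {\rm GeV}\ ,\qquad\Lambda=1.7\times10^{18}\ {\rm GeV}\ .
\label{numbers}
\end{equation}
The same inputs with $h=0$ give $x_V=-168$ in eq.~(\ref{hzero}). The effective triplet mass in eq.~(\ref{numbers}) is $43$ times the value that minimal SU(5) requires for the same superpartners. For $y=0$ the dimension-five lifetime is then longer by a factor of about $2\times10^3$ at leading order.\footnote{As a measure of higher orders, the ratio of the two-loop to the one-loop term in the SU(5) beta function is $(520-2\sum_rT_r\gamma_r/g^2)/104x_5$, where $T_r$ are the Dynkin indices \cite{MV}. Neglecting $\lambda_t$, $\lambda_b$ and $y$, this is $-13.8/x_V\simeq-12\%$ at $M_V$. The negative sign slows the growth of $g$.}

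Finally, we ask how high $\Lambda$ can be for a given spectrum and a given $\Meff$. We allow complex $z$ and arbitrary couplings, and assume only that none of them diverges below $\Lambda$. Equations (\ref{two}) and (\ref{xV}) give
\begin{equation}
52\log\frac{\Lambda}{M_G}=x_G-55.849+20\log S+P(z)\ ,\qquad S=R_f^{1/8}R_h^{7/8}\ ,
\label{Lam}
\end{equation}
where the constant is $-17c_2+6\log\frac25+\frac52\log\frac{25}{54}-\frac{35}2\log6$, and
\begin{equation}
P(z)=34\log|1+3z|+\tfrac{261}2\log|1+z|-\tfrac{207}2\log|1-z|-35\log|z|\ .
\end{equation}
We bound $S$ and $P$ in turn.

Dropping positive terms in eqs.~(\ref{gammas}) and (\ref{flow}), and then using the weighted arithmetic-geometric mean inequality, we have
\begin{equation}
40\,\frac{d\log S}{ds}\ \ge\ \frac{2800}9R_f+\frac{4340}3R_h-4056\ \ge\ 4056\left(\frac S{S_*}-1\right),
\end{equation}
with $S_*=4056\,(9/22400)^{1/8}(3/4960)^{7/8}=2.331$. If $S>S_*$, then $S$ diverges at finite $s$, which is below the gauge pole. Hence $S\le S_*$.

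Next, eq.~(\ref{one}) fixes $F(z)=F_0\equiv c_1+\log(M_T/\Meff)$. We take $F_0>0$, which for our example covers all $\Meff<3\times10^{19}$ GeV. On the positive real axis, $F$ rises from $0$ to $\infty$ on $(0,1)$ and falls from $\infty$ to $-\infty$ on $(1,\infty)$. So $F=F_0$ has two positive roots, $z_-<1<z_+$. Because $F(z)\le F(|z|)$, every complex solution has $z_-\le|z|\le z_+$. Now consider
\begin{equation}
K(z)=P(z)-\tfrac{69}{11}F(z)=\tfrac{236}{11}\log|1+3z|+\tfrac{573}{11}\log|1+z|-35\log|z|\ .
\end{equation}
It satisfies $K(z)\le K(|z|)$, and $K(|z|)$ is convex in $\log|z|$. Therefore $K$, and with it $P$, is largest at $z_-$ or $z_+$. We obtain
\begin{equation}
52\log\frac{\Lambda}{M_G}\ \le\ x_G-38.92+\max\{P(z_-),P(z_+)\}\qquad(\text{no Yukawa pole below }\Lambda)\ .
\label{bound}
\end{equation}

The couplings (\ref{point}) have $S=2.128$, so at any $z$ they give a pole within $4\%$ of the largest one allowed by eq.~(\ref{Lam}). For the spectrum (\ref{example}) and the $\Meff$ of eq.~(\ref{numbers}), $P(z_-)=116$ and $P(z_+)=131$, and the bound is $\Lambda<1.8\times10^{18}$ GeV. Our solution is thus essentially the best possible.

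\section{Yukawa Coupling Unification}

The split $\bf 50$ also contributes to the Yukawa threshold, defined as in ref.~\cite{BMP} by $\hat\lambda_b=\hat\lambda_\tau(1+\epsilon_b)$. The minimal SU(5) result is due to Wright \cite{Wright}, and bottom-tau unification in missing-doublet models was studied further in ref.~\cite{btau}. We now give the result for the superpotential (\ref{W}).

Only wave-function factors enter, and that of the light Higgs doublet is common to $b$ and $\tau$. Suppose a loop with one light field and one heavy field of mass $M_k$ contributes $\gamma^k$ to the anomalous dimension of a light field. It then shifts the wave function by $-2\gamma^kL(M_k)/16\pi^2$, where $L(m)=\log(|m|/\mu)-\frac12$ \cite{Wright}. Hence
\begin{equation}
16\pi^2\epsilon_b=\sum_k\left(\gamma_Q^k+\gamma_D^k-\gamma_L^k-\gamma_E^k\right)L(M_k)\ .
\end{equation}

The heavy vector multiplet contributes $-2g^2(\frac32+1-\frac32-3)=4g^2$ to the bracket. The triplet in $\bar H$ contributes $(1+2-3-0)|\lambda_b|^2=0$. For the $\bf 50$, each normalized two-particle state of Table~1 contributes $|y|^2$, shared equally between its two constituents. We sum over the states in a multiplet and divide by $6$ for $Q$ and by $1$ for $E$. In units of $|y|^2$, the $(\bar6,3)$, $(8,2)$ and $(\bar3,2)$ then give $3$, $\frac43$ and $\frac12$ to $\gamma_Q$, while the $(\bar3,2)$ and $(1,1)$ give $3$ and $1$ to $\gamma_E$.

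By eq.~(\ref{mix}), the triplets $(H_3,\Theta_3)$ couple to the $QQ$ and $UE$ states through the vectors
\begin{equation}
p=\left(2\lambda_t,\ -y/\sqrt3\right)\ ,\qquad q=\left(\sqrt2\,\lambda_t,\ \sqrt{2/3}\,y\right)\ .
\end{equation}
They add $\frac12|p|^2$ to $\gamma_Q$ and $\frac32|q|^2$ to $\gamma_E$. Rotating to the triplet mass eigenstates, we find
\begin{align}
16\pi^2\epsilon_b={}&4g^2L(M_V)+\tfrac12\,p^T{\cal L}\,p^*-\tfrac32\,q^T{\cal L}\,q^*\nonumber\\
&+|y|^2\left[3L\big(M(1-z)\big)+\tfrac43L(M)-\tfrac52L\big(M(1+z)\big)-L\big(M(1+3z)\big)\right],
\label{epsb}
\end{align}
where ${\cal L}=\frac12\log({\cal T}^\dagger{\cal T}/\mu^2)-\frac12$. The $y$ terms cancel in the $\mu$ dependence, leaving $16\pi^2d\epsilon_b/d\log\mu=|\lambda_t|^2-4g^2$. This is the MSSM running of $\hat\lambda_b/\hat\lambda_\tau$, as required. For $y=0$ the triplet term is $-|\lambda_t|^2{\cal L}_{11}$, which reduces to Wright's result when only one triplet couples.

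For the solution (\ref{numbers}), with the entries of ${\cal T}$ real and positive, the triplet masses are $1.06\,M_V$ and $0.31\,M_V$. At $\mu=M_V$, eq.~(\ref{epsb}) gives
\begin{equation}
16\pi^2\epsilon_b=-2g^2+1.4\,|\lambda_t|^2-4.7\,|y|^2-2.4\,{\rm Re}(\lambda_ty^*)\ .
\end{equation}
For $y=0$ and $\lambda_t=0.5$, running down to $\MGUT$ gives $\epsilon_b\simeq+2\%$. The approximation $\epsilon_b\simeq0$ considered in ref.~\cite{BMP} is therefore reasonable in this case. At the largest $y$ allowed by eq.~(\ref{point}), $\epsilon_b$ is lower by $5\%$ to $7\%$, depending on the phase of $y$, which reduces the predicted bottom mass. Such a coupling also modifies the nucleon decay amplitudes \cite{AFM}.

\section{Conclusion}

We have derived the one-loop gauge and Yukawa thresholds of the missing-doublet model with all of its allowed cubic couplings. The $-4\%$ gauge threshold, and the resulting failure of perturbative unification, both belong to the special case of an unsplit $\bf 50$. The general threshold is eq.~(\ref{main}). With order-one couplings, the renormalizable model unifies perturbatively for every superpartner spectrum in the range (\ref{result}). For TeV-scale superpartners the unification scale is near $2\times10^{17}$ GeV, and the Landau pole lies above $10^{18}$ GeV, close to the upper bound (\ref{bound}).

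These results concern the renormalizable theory, with the $\bar HH$ term set to zero by hand and with one-loop running above the threshold. The pole is only about an order of magnitude above $M_V$, so higher-dimensional operators with generic coefficients would shift the numerical values. We have not attempted a fit of the fermion masses or a full calculation of the nucleon lifetime.

\end{document}
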